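\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\fasdim}{fasdim}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\cd}{cd}
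\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title[Asymptotic dimension modulo locally finite kernels]{Resolutions of inverse semigroups, and the asymptotic dimension of exact groups modulo locally finite kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable exact group of rational homological dimension $n$ is the quotient of a group of asymptotic dimension $n$ by a locally finite normal subgroup. Exactness is necessary, and $n$ cannot be lowered. In particular, dividing by a locally finite normal subgroup can raise asymptotic dimension by an arbitrarily large amount.

The result holds for all quasi-countable inverse semigroups, with exactness replaced by nuclearity of the uniform Roe algebra, and homological dimension by the weak dimension of the rational translation algebra. It extends to every dimension the correspondence between local finiteness and asymptotic dimension $0$. The proof uses a fractional version of asymptotic dimension, which we determine for every metric space of bounded geometry.
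\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Asymptotic dimension, due to Gromov \cite{Gro93}, is defined in terms of covers of a metric space. For a countable group it depends only on the group, and its finiteness has strong consequences in topology and index theory \cite{Yu98}. One would therefore like to know what it measures in algebraic or operator algebraic terms.

In dimension $0$ the answer is complete. A countable group has asymptotic dimension $0$ exactly when it is locally finite \cite{Smith}, and the same condition on a space can be read from its uniform Roe algebra \cite{LW18}. Chung, Mart\'inez and Szak\'acs \cite{CMS} gave every quasi-countable inverse semigroup $S$ a canonical coarse geometry. They proved that $\asdim S=0$ if and only if $S$ is locally finite, if and only if $C_u^*(S)$ is local AF.

In higher dimensions there are two classical obstructions, one analytic and one algebraic. First, a space of bounded geometry and finite asymptotic dimension has Yu's property~A \cite{HR00,Yu00}. This means that its uniform Roe algebra is nuclear or, for a group, that the group is exact. Second, the cohomological dimension of a group with a finite classifying space is at most its asymptotic dimension \cite{Dr09}; see \cite{EM20,Mar24,Sau06} for related results and conjectures. The natural algebraic invariant here is the rational homological dimension $\hd_\Q$, which vanishes precisely on locally finite groups. Neither condition suffices by itself. The group $\bigoplus_\N\Z$ is exact, and Sapir \cite{Sap14} found closed aspherical manifolds whose fundamental groups are not exact; all these groups have infinite asymptotic dimension.

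Both exactness and $\hd_\Q$ are unchanged by extensions with locally finite kernel. Hence the most they could determine is the least asymptotic dimension among such extensions. Our first theorem says that they do.

\begin{introtheorem}[see Theorem~\ref{thm:groups}]\label{intro:groups}
Let $G$ be a countable group with $\hd_\Q G=n<\infty$. The following are equivalent:
\begin{enumerate}
\item $G$ is exact.
\item $G\cong H/K$, where $K$ is locally finite and $H$ is a countable group of finite asymptotic dimension.
\item $G\cong H/K$, where $K$ is locally finite and $H$ is a countable group of asymptotic dimension $n$.
\end{enumerate}
No such $H$ has asymptotic dimension less than $n$. If $G$ is finitely generated, then $H$ can be chosen finitely generated.
\end{introtheorem}

The asymptotic dimension of $G$ itself is not assumed to be finite. Even when it is finite, it may exceed that of $H$: for every $k$ we obtain a finitely generated group of asymptotic dimension $2k$ whose quotient by a locally finite normal subgroup has asymptotic dimension at least $3k$ (Corollary~\ref{cor:raising}). For amenable groups, $\hd_\Q G$ equals the least asymptotic dimension of an extension with locally finite kernel, whether or not it is finite.

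We prove Theorem~\ref{intro:groups} in the setting of \cite{CMS}. For a space $X$ of bounded geometry, let $\Q_u[X]\subset C_u^*(X)$ be the algebra of finite propagation matrices with finitely many distinct entries, all rational. Write $\wdim$ for weak global dimension. A \emph{resolution} of an inverse semigroup $S$ is a quasi-countable inverse semigroup with an idempotent-separating homomorphism onto $S$ whose kernel has asymptotic dimension $0$.

\begin{introtheorem}[see Theorem~\ref{thm:main}]\label{intro:main}
Let $S$ be a quasi-countable inverse semigroup with $\wdim\Q_u[S]=n<\infty$. The following are equivalent:
\begin{enumerate}
\item $C_u^*(S)$ is nuclear.
\item $S$ has a resolution of finite asymptotic dimension.
\item $S$ has a resolution of asymptotic dimension $n$.
\end{enumerate}
No resolution of $S$ has asymptotic dimension less than $n$.
\end{introtheorem}

The inverse semigroups with $n=0$ are the locally finite ones (Corollary~\ref{cor:zero}). For larger $n$, the link between algebra and geometry is the \emph{fractional asymptotic dimension} $\fasdim X$. In its definition a single partition of $X$ is replaced by random partitions of the small subsets of $X$, whose distributions agree on overlaps. This invariant can be determined with no finiteness assumption.

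\begin{introtheorem}[see Theorem~\ref{thm:fractional}]\label{intro:fractional}
For every metric space $X$ of bounded geometry,
\[
\fasdim X=\begin{cases}\wdim\Q_u[X]&\text{if $C_u^*(X)$ is nuclear,}\\ \infty&\text{otherwise.}\end{cases}
\]
\end{introtheorem}

The closest earlier result known to us is topological. Levin \cite{Lev15} showed that a compact metric space of rational cohomological dimension $n$ is the orbit space of a Cantor group acting on a compactum of covering dimension $n$. Dimension-raising actions of zero-dimensional groups go back to examples such as those of Raymond and Williams \cite{RW63}. Our theorems are a large scale counterpart of Levin's. Two features distinguish the large scale problem: property~A is an additional obstruction, and the resolving space has to be a group or an inverse semigroup again. We do not use the topological results.

The proof has three steps. The homological hypothesis gives random partitions whose ``probabilities'' may be negative. Property~A makes the negative part small, and a local correction then removes it. Finally, we realize the resulting distributions by extensions in which short loops generate finite groups of bounded order, with a bound that is independent of the scale. This independence allows all scales to be treated at once.

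Some of the ideas come from other subjects. Consistent local distributions are those of the Sherali--Adams relaxation \cite{SA90}, and signed versions appear in \cite{AB11}. Combining a signed solution with a positive one is an idea used for constraint satisfaction problems in \cite{BGWZ}. In the last step we include all auxiliary bijections in the set being permuted; this device is borrowed from Gaifullin's construction of manifolds realizing homology classes \cite{Gai13}.

The paper is arranged as follows. Section~\ref{sec:pre} contains the background. Section~\ref{sec:wdim} translates weak dimension into a condition on chains. Section~\ref{sec:frac} proves Theorem~\ref{intro:fractional}, and Section~\ref{sec:res} proves Theorems~\ref{intro:groups} and~\ref{intro:main}.

\textbf{Conventions:} metrics may take the value $\infty$, and all spaces have bounded geometry. Groups are countable and carry proper right invariant metrics. Maps act on the left, and $\N=\{1,2,\dots\}$.

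\section{Preliminaries}\label{sec:pre}

\subsection{Coarse geometry and uniform Roe algebras}

We write $B_r(x)$ for closed balls and $N_r(F)$ for closed neighbourhoods. A space $X$ has \emph{bounded geometry} if it is uniformly discrete and $\sup_x|B_r(x)|<\infty$ for all finite $r$. Graphs of bounded degree have finite vertex and edge colourings. Hence, for each $r$, there is a finite colouring of $X$ that is injective on sets of diameter at most $r$, and $\{(x,y):d(x,y)\le r\}$ is a finite disjoint union of graphs of partial bijections.

A set is \emph{$r$-connected} if any two of its points are joined inside it by a sequence with steps of length at most $r$. Maximal $r$-connected subsets are \emph{$r$-components}. The \emph{displacement} of a map $\lambda\colon F\to X$, where $F\subset X$, is $\sup_{x\in F}d(x,\lambda(x))$.

We have $\asdim X\le n$ if for each $r$ there is a uniformly bounded partition of $X$ such that every ball of radius $r$ meets at most $n+1$ parts (see \cite{BD08}). Choosing a point in each part gives an equivalent condition: for each $r$, some map $X\to X$ of finite displacement takes at most $n+1$ values on every set of diameter at most $r$. In particular, $\asdim X=0$ if and only if the $r$-components are uniformly bounded for each $r$.

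The space $X$ has \emph{property A} if for all $R,\varepsilon>0$ there are probability measures $\mu_x$ on $X$, supported within a uniformly bounded distance of $x$, such that $\|\mu_x-\mu_y\|_1\le\varepsilon$ whenever $d(x,y)\le R$ \cite{HR00}. The uniform Roe algebra $C_u^*(X)$ is the norm closure of the bounded finite propagation operators on $\ell^2(X)$. It is nuclear if and only if $X$ has property~A \cite{STY02,Sak13}. A group has property~A if and only if it is exact \cite{HR00,Oza00}. Nuclearity and exactness enter our proofs only through these equivalences.

\subsection{Inverse semigroups}

Let $S$ be an inverse semigroup with set of idempotents $E$. Elements $s,t$ lie in the same \emph{$\cL$-class} if $s^*s=t^*t$. The Wagner--Preston representation, in which $s$ acts as the partial bijection $x\mapsto sx$ with domain $s^*S$, is faithful and preserves $\cL$-classes.

Following \cite{CMS}, $S$ is \emph{quasi-countable} if it is generated by $A\cup E$ for some countable set $A=A^*$. Choose a finite-to-one weight $w\colon A\to\N$ with $w(a)=w(a^*)$, and join $x$ to $ax$ by an edge of length $w(a)$ whenever $x\in a^*S$. The path metric is called a \emph{weighted word metric}. We use the following facts from \cite[Section~3]{CMS}. This metric has bounded geometry, and two points are at finite distance exactly when they lie in the same $\cL$-class. Right multiplication by $s^*$ is an isometry from the $\cL$-class of $s$ to that of $s^*$. The identity map is a coarse equivalence between any two weighted word metrics, so none of the invariants below depends on the choice.

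\subsection{Homological dimension}

The \emph{weak global dimension} $\wdim\Lambda$ of a ring is the supremum of the flat dimensions of its modules. Equivalently, it is the supremum of those $k$ for which $\Tor_k^\Lambda\ne0$. For a group, $\hd_\Q G$ is the flat dimension of the trivial $\Q G$-module $\Q$, and it equals $\wdim\Q G$.

We need three standard facts \cite{Lam99,Wei94}. If $P_*\to M$ is a flat resolution, then $M$ has flat dimension at most $n$ if and only if $P_n/\partial P_{n+1}$ is flat. A homomorphism from a finitely presented module to a flat module factors through a free module. Every module over a von Neumann regular ring is flat.

\section{The weak dimension of the translation algebra}\label{sec:wdim}

In this section we express $\wdim\Q_u[X]$ in terms of chains on $X$, and compare it with the homological dimension of a group.

\subsection{Compressions}

A function on $X^k$ is \emph{controlled} if it is bounded and supported on tuples of uniformly bounded diameter. It is \emph{simple} if it takes finitely many values, all rational. Thus $\Lambda=\Q_u[X]$ consists of the simple controlled functions on $X^2$, under matrix multiplication. The simple functions on $X$ form the diagonal subalgebra $D$, which is von Neumann regular. Both $D$ and $\ell^\infty=\ell^\infty(X,\R)$ are left $\Lambda$-modules, with matrices acting on column vectors.

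Let $C_k$ be the real vector space whose basis consists of the tuples $(x_0,\dots,x_k)$ of finite diameter, with the usual boundary and augmentation. The tuples of diameter at most $r$ span a subcomplex $C^r_*$. A linear map $C^r_k\to C_l$ is called controlled, or simple, if its matrix is such a function on $X^{k+1}\times X^{l+1}$. By bounded geometry, compositions of controlled maps are controlled, and are simple if the factors are.

\begin{definition}
An \emph{$n$-compression at scale $r$} is an augmentation-preserving chain map $\Phi\colon C_*^r\to C_*$ that is controlled in each degree and zero in degrees above $n$. The space $X$ is \emph{$n$-compressible} if it has one for every $r$. It is \emph{rationally $n$-compressible} if these can be chosen simple.
\end{definition}

\begin{lemma}\label{lem:homotopy}
Every compression $\Phi$ is chain homotopic to the inclusion $C^r_*\to C_*$ by a homotopy that is controlled in each degree, and simple if $\Phi$ is.
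\end{lemma}
\begin{proof}
For $\sigma=(x_0,\dots,x_k)$, define inductively $h(\sigma)=x_0*(\Phi\sigma-\sigma-h\partial\sigma)$, where $x_0*$ inserts $x_0$ in the first place and the last term is absent for $k=0$. The chain in parentheses is a reduced cycle, so it equals $\partial h(\sigma)$. The other assertions follow by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Let $M$ be $D$ or $\ell^\infty$. The map sending $a_1\otimes\dots\otimes a_k\otimes f$ to the function
\[
(z_0,\dots,z_k)\mapsto a_1(z_0,z_1)\cdots a_k(z_{k-1},z_k)f(z_k)
\]
identifies $\Lambda^{\otimes_D k}\otimes_DM$ with the simple controlled functions on $X^{k+1}$ if $M=D$, and with all real controlled functions if $M=\ell^\infty$.
\end{lemma}
\begin{proof}
The matrices in $\Lambda$ of propagation at most $r$ form a $D$-bimodule $\bigoplus_iv_iD$, where the $v_i$ are finitely many partial bijections with disjoint graphs and $v_iD=Dv_i$. The module $v_{i_1}D\otimes_D\dots\otimes_Dv_{i_k}D\otimes_DM$ is isomorphic to $\one_YM$, where $Y$ is the domain of $v_{i_1}\cdots v_{i_k}$. It therefore maps bijectively onto the functions of the stated kind that are supported on the tuples with $z_{j-1}=v_{i_j}(z_j)$ for all $j$. These sets of tuples are disjoint for different $(i_1,\dots,i_k)$. Now take the direct limit over $r$.
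\end{proof}

\begin{proposition}\label{prop:wdim}
Let $X$ be a space and $n\ge0$.
\begin{enumerate}
\item $\wdim\Q_u[X]\le n$ if and only if $X$ is rationally $n$-compressible.
\item If $X$ is $n$-compressible and $\wdim\Q_u[X]<\infty$, then $\wdim\Q_u[X]\le n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q_k=\Lambda^{\otimes_D(k+2)}$ be the bar complex of $\Lambda$ relative to $D$. For any left module $M$, the complex $Q_*\otimes_\Lambda M$ is a resolution of $M$. Its terms are induced from $D$, hence flat. By Lemma~\ref{lem:tensor}, $Q_k$ consists of the simple controlled functions $f(x,x_0,\dots,x_k,y)$. We regard such a function as a family of $k$-chains indexed by $(x,y)$. Then $\Lambda$ acts on the indices $x$ and $y$, and the bar differential is the boundary of chains. Let $Q^r_*$ be the subcomplex of families of chains in $C_*^r$, so that $Q_*=\bigcup_rQ_*^r$.

Suppose that $X$ is rationally $n$-compressible. A simple compression and its homotopy act on families of chains, and so give bimodule maps. Thus $Q_*^r\to Q_*$ is homotopic, as a map of bimodule complexes, to a map that vanishes above degree $n$. Every class in $\Tor_k^\Lambda(M',M)$ is represented in some $M'\otimes_\Lambda Q_*^r\otimes_\Lambda M$, so it is zero if $k>n$. Hence $\wdim\Lambda\le n$.

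For the converse, assume only that the module $D$ has flat dimension at most $n$. Its flat resolution $P_*=Q_*\otimes_\Lambda D$ consists of the simple controlled families of chains indexed by one variable $x$. Define $P_*^r$ as before. Partition the $(k+1)$-tuples of diameter at most $r$ into finitely many sets on which the first entry is injective. This exhibits $P_k^r$ as a finite direct sum of modules $\Lambda\one_Y$ with $Y\subset X$. So $P_k^r$ is finitely generated and projective. A module map on $\Lambda\one_Y$ is right multiplication by the image of $\one_Y$, so module maps $P^r_k\to P_l$ are exactly those given by simple controlled maps $C^r_k\to C_l$.

The natural map
\[
P^r_n/\partial P^r_{n+1}\longrightarrow P_n/\partial P_{n+1}
\]
goes from a finitely presented module to a flat one. It factors through a free module, and hence lifts to $P_n$. We obtain a simple controlled map $\Phi_n\colon C^r_n\to C_n$ with $\Phi_n\partial=0$ and $\partial\Phi_n=\partial$, where for $n=0$ the last $\partial$ means the augmentation. Together with the inclusion below degree $n$ and zero above, it is an $n$-compression. This proves (1), and shows that $\wdim\Lambda$ is the flat dimension of $D$.

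For (2), Lemma~\ref{lem:tensor} identifies $Q_*\otimes_\Lambda\ell^\infty$ with all real controlled families of chains indexed by $x$. Arbitrary compressions and their homotopies act on these by left module maps. As above, $\Tor_k^\Lambda(M',\ell^\infty)=0$ for $k>n$. Let $h=\wdim\Lambda$, and choose $M'$ with $\Tor_h^\Lambda(M',D)\ne0$. Since $\Tor^\Lambda_{h+1}(M',\ell^\infty/D)=0$, this group embeds in $\Tor_h^\Lambda(M',\ell^\infty)$. Thus $h\le n$.
\end{proof}

\begin{corollary}\label{cor:zero}
We have $\wdim\Q_u[X]=0$ if and only if $\asdim X=0$. For a quasi-countable inverse semigroup, both are equivalent to local finiteness.
\end{corollary}
\begin{proof}
If $\Phi$ is a $0$-compression at scale $r$, then $\Phi_0(x)$ is nonzero, is supported near $x$, and depends only on the $r$-component of $x$. So the $r$-components are uniformly bounded. Conversely, if they are uniformly bounded, choosing a point in each defines a simple $0$-compression. The last assertion is proved in \cite[Section~5]{CMS}.
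\end{proof}

\subsection{The case of groups}

The next comparison uses arguments of the kind employed by Sauer \cite{Sau06}.

\begin{proposition}\label{prop:hd}
Let $G$ be a countable group.
\begin{enumerate}
\item If $\hd_\Q G<\infty$, then $\wdim\Q_u[G]=\hd_\Q G$.
\item If $G$ is amenable and $n$-compressible, then $\hd_\Q G\le n$.
\end{enumerate}
\end{proposition}
\begin{proof}
With right translation, the rational chains on $G$ form a free resolution of $\Q$. Those in $C_*^r$ form a subcomplex of finitely generated free modules. If $h=\hd_\Q G$ is finite, the lifting argument in Proposition~\ref{prop:wdim} gives an equivariant $h$-compression with rational entries. It is simple, so $\wdim\Q_u[G]\le h$.

On the other hand, $\Q_u[G]=\bigoplus_{g\in G}gD$ is a free left $\Q G$-module, where $g$ denotes left translation. Hence the flat dimension of $D$ over $\Q G$ is at most $\wdim\Q_u[G]$. As $\Tor^{\Q G}_{h+1}=0$, the inclusion of the constants induces injections $\Tor^{\Q G}_h(M,\Q)\to\Tor^{\Q G}_h(M,D)$. So that flat dimension is at least $h$, which proves (1).

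For (2), average the right translates of an $n$-compression, entry by entry, with an invariant mean. The result is an equivariant real $n$-compression. It is equivariantly homotopic to the inclusion, by the formula in Lemma~\ref{lem:homotopy}. Therefore $H_k(G;M)\otimes_\Q\R=0$ for $k>n$ and every $\Q G$-module $M$.
\end{proof}

\section{Fractional asymptotic dimension and nuclearity}\label{sec:frac}

This section introduces fractional asymptotic dimension and proves Theorem~\ref{intro:fractional}.

\subsection{Consistent families}

An \emph{$n$-labelling} of a finite set $F\subset X$ is a map $F\to X$ with at most $n+1$ values. We write $\delta_\lambda$ for the point mass at a labelling $\lambda$.

\begin{definition}\label{def:family}
An \emph{$n$-family at scale $r$} assigns to each nonempty $F\subset X$ of diameter at most $r$ a signed measure $\nu_F$ of total mass $1$ on the $n$-labellings of $F$, such that:
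\begin{enumerate}
\item the labellings of nonzero mass have uniformly bounded displacement;
\item if $F'\subset F$, then restriction to $F'$ sends $\nu_F$ to $\nu_{F'}$.
\end{enumerate}
The family is \emph{positive} if all $\nu_F$ are probability measures. It is \emph{simple} if the numbers $\nu_F(\lambda)$ form a finite subset of $\Q$. The \emph{fractional asymptotic dimension} $\fasdim X$ is the least $n$ such that $X$ has a simple positive $n$-family at every scale, or $\infty$ if there is none.
\end{definition}

By (1), the supports of the $\nu_F$ have uniformly bounded cardinality. Families of point masses are exactly the maps in the definition of asymptotic dimension, so $\fasdim X\le\asdim X$. In general, the measures $\nu_F$ need not be the marginals of a measure on maps defined on all of $X$.

\begin{lemma}\label{lem:necessary}
If $X$ has a positive $n$-family at every scale, then it has property~A and is $n$-compressible. If the families are simple, it is rationally $n$-compressible.
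\end{lemma}
\begin{proof}
Let $\operatorname{Alt}$ be the chain map that averages a tuple over all permutations of its entries, with signs. For $F=\{x_0,\dots,x_k\}$ put
\[
\Phi(x_0,\dots,x_k)=\sum_\lambda\nu_F(\lambda)\operatorname{Alt}(\lambda(x_0),\dots,\lambda(x_k)).
\]
Consistency under restriction makes $\Phi$ a chain map. It vanishes above degree $n$, because $\operatorname{Alt}$ kills tuples with a repeated entry. So it is an $n$-compression, and it is simple if $\nu$ is.

For property~A, fix $R>0$ and $L\in\N$, and take a positive family at scale $2(L+1)R$. If the domain of $\lambda$ contains $B_{LR}(x)$, let $\mu_x^\lambda$ be the average, over $j=1,\dots,L$, of the uniform measures on the sets $\lambda(B_{jR}(x))$. Let $\mu_x$ be its expectation under $\nu_F$. This does not depend on the choice of $F\supset B_{LR}(x)$, and it is supported within a uniformly bounded distance of $x$.

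If $d(x,y)\le R$, compute both $\mu_x$ and $\mu_y$ using $F=B_{(L+1)R}(x)$. The sets $\lambda(B_{jR}(x))$ and $\lambda(B_{jR}(y))$ both lie between $\lambda(B_{(j-1)R}(x))$ and $\lambda(B_{(j+1)R}(x))$. As $\lambda$ has at most $n+1$ values, the latter two sets differ for at most $2n$ indices $j$. Thus $\|\mu_x-\mu_y\|_1\le4n/L$.
\end{proof}

If negative masses are allowed, the homological condition alone produces a family.

\begin{lemma}\label{lem:signed}
If $X$ is rationally $n$-compressible, it has a simple $n$-family at every scale.
\end{lemma}
\begin{proof}
We use the Dold--Kan theorem \cite[Theorem~8.4.1]{Wei94}: the normalized chain functor $\mathcal N$ is an equivalence from simplicial $\Q$-vector spaces to non-negatively graded chain complexes.

Fix $r$, a simple $n$-compression $\Phi$ at scale $r$, and a total order on $X$. Let $U$ be the simplicial set of non-decreasing tuples of diameter at most $r$. Let $V$ be the simplicial set of all tuples in $X$ with at most $n+1$ distinct entries. In both, faces delete an entry and degeneracies repeat one. The complex $\mathcal N\Q[U]$ is spanned by the strictly increasing tuples, and is a subcomplex of $C_*^r$. Every tuple of degree at most $n$ belongs to $V$. Hence $\Phi$, followed by the quotient by degenerate tuples, gives a chain map $\mathcal N\Q[U]\to\mathcal N\Q[V]$. It is induced by a unique simplicial linear map $f\colon\Q[U]\to\Q[V]$.

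For $F=\{x_0<\dots<x_k\}$, the $k$-simplices of $V$ are the $n$-labellings of $F$. Put $\sigma_F=f(x_0,\dots,x_k)$. These signed measures are consistent, since $f$ commutes with faces. They have mass $1$, since this holds for $k=0$.

Choose $R$ such that, for every $F$, the map $\Phi$ sends tuples in $F$ to chains in $N_R(F)$. Apply the Dold--Kan theorem to the simplicial subsets of $U$ and $V$ formed by tuples in $F$ and in $N_R(F)$, respectively. By uniqueness, $\sigma_F$ is supported on maps $F\to N_R(F)$ and is determined by the restriction of $\Phi$ to tuples in $F$. The sets $N_R(F)$ have bounded cardinality and $\Phi$ is simple, so up to renaming points there are finitely many such restrictions. Hence $\sigma$ is a simple $n$-family.
\end{proof}

\subsection{From signed to positive families}

We use property~A in the form of random partitions (compare \cite{Ele21}). The proof below is Broder's sampling argument \cite{Bro97}.

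\begin{lemma}\label{lem:random}
Let $X$ have property~A, and let $R,\varepsilon>0$. There is a finite list of maps $X\to X$ of finite displacement with the following property. For every set $Y$ of diameter at most $R$, a uniformly random member of the list is constant on $Y$ with probability at least $1-\varepsilon$.
\end{lemma}
\begin{proof}
Let $b=\sup_x|B_R(x)|$. Choose measures $\mu_x$ as in the definition of property~A, with $\|\mu_x-\mu_y\|_1\le\varepsilon/b$ for $d(x,y)\le R$. Their supports have bounded cardinality, so by starting with a smaller error and rounding we may assume that all masses lie in $\frac1m\Z$ for some $m$. The sets
\[
A_x=\{(z,i):1\le i\le m\mu_x(z)\}\subset X\times\{1,\dots,m\}
\]
have $m$ elements each. Take a finite colouring of $X\times\{1,\dots,m\}$ that is injective on $A_x\cup A_y$ whenever $d(x,y)\le R$. For each ordering of the colours, let $\omega(x)$ be the first coordinate of the element of $A_x$ with least colour. For a uniformly random ordering and $d(x,y)\le R$, the probability that $\omega(x)\ne\omega(y)$ is at most
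\[
\frac{|A_x\mathbin{\triangle}A_y|}{|A_x\cup A_y|}\le\|\mu_x-\mu_y\|_1\le\frac{\varepsilon}{b}.
\]
Fix $x\in Y$ and sum over $y\in Y$.
\end{proof}

Composing labellings with such a random map shrinks the negative part of a family. The next proof removes what remains.

\begin{theorem}\label{thm:fractional}
Let $X$ be a metric space of bounded geometry and $n\ge0$. The following are equivalent:
\begin{enumerate}
\item $\fasdim X\le n$.
\item $C_u^*(X)$ is nuclear and $\wdim\Q_u[X]\le n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{lem:necessary} and Proposition~\ref{prop:wdim} give (1)$\Rightarrow$(2). For $n=0$ the converse follows from Corollary~\ref{cor:zero}. So assume (2), with $n\ge1$.

Fix $r$. The letters $A$ and $F$ will denote nonempty sets of diameter at most $r$. Proposition~\ref{prop:wdim} and Lemma~\ref{lem:signed} give a simple $n$-family $\sigma$ at scale $r$. Let $R$ bound the displacements of its labellings, and let $C\ge1$ bound the norms $\|\sigma_F\|_1$. Let $J\ge1$ be such that each $F$ meets $N_r(A)$ for at most $J$ sets $A$. Put $\varepsilon=1/(2CJ)$.

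Call a map $X\to X$ \emph{good at $A$} if it is constant on $N_{R+2r}(A)$, and \emph{bad at $A$} otherwise. By Lemma~\ref{lem:random} there is a random map $\omega$, uniform on a finite list of maps of finite displacement, that is bad at any given $A$ with probability at most $\varepsilon$. Let $\omega'$ be an independent copy.

Choose a point $a$ in each $A$. For an $n$-labelling $\lambda$ of $A$, define random maps $c_A,\theta_{A,\lambda}\colon X\to X$ by
\[
c_A(x)=\omega'(a),\qquad
\theta_{A,\lambda}(x)=\begin{cases}
\omega(\lambda(x))&\text{if }x\in A,\\
\omega(\lambda(a))&\text{if }x\in N_r(A)\setminus A,\\
\omega'(a)&\text{if }x\notin N_r(A).
\end{cases}
\]
The restriction of $\theta_{A,\lambda}$ to any $F$ is an $n$-labelling. Indeed, if $F$ meets $A$, then $F\subset N_r(A)$ and the values lie in $\omega(\lambda(A))$. Otherwise there are at most $2\le n+1$ values. Now put
\begin{equation}\label{eq:nu}
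\nu_F=\sum_\lambda\sigma_F(\lambda)\,\Ex[\delta_{\omega\circ\lambda}]
+2\sum_A\sum_\lambda|\sigma_A(\lambda)|\,
\Ex\Bigl[\chi_A\,\bigl(\delta_{\theta_{A,\lambda}|_F}-\delta_{c_A|_F}\bigr)\Bigr],
\end{equation}
where $\chi_A$ is the indicator of the event that $\omega$ is bad at $A$ and $\omega'$ is good at $A$.

The term indexed by $A$ vanishes unless $F$ meets $N_r(A)$. So at most $J$ sets $A$ contribute, and the labellings that occur have uniformly bounded displacement. The first sum is consistent under restriction and has mass $1$. Each term of the second sum is consistent, since it comes from two maps defined on all of $X$, and has mass $0$. All coefficients are bounded and have a common denominator. Hence $\nu$ is a simple $n$-family.

It remains to show that $\nu_F\ge0$. Consider the non-negative measure
\[
\gamma_F=\Ex\bigl[\one_{\{\omega\text{ is constant on }N_R(F)\}}\,\delta_{\omega|_F}\bigr].
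\]
If $\omega$ is constant on $N_R(F)$, then $\omega\circ\lambda=\omega|_F$ for every $\lambda$ in the support of $\sigma_F$, and $\sigma_F$ has mass $1$. If it is not, then $\omega$ is bad at $F$. So the first sum in \eqref{eq:nu} is at least $\gamma_F-\beta_F$, where
\[
\beta_F=\sum_\lambda|\sigma_F(\lambda)|\,\Ex\bigl[\one_{\{\omega\text{ is bad at }F\}}\,\delta_{\omega\circ\lambda}\bigr].
\]
In the second sum, the terms $\delta_{\theta_{A,\lambda}|_F}$ with $A=F$ contribute at least $2(1-\varepsilon)\beta_F\ge\beta_F$, by independence. The other such terms are non-negative.

Finally, if $F$ meets $N_r(A)$, then $N_R(F)\subset N_{R+2r}(A)$. When $\omega'$ is good at $A$, it is therefore constant on $N_R(F)$, and $c_A|_F=\omega'|_F$. By independence again,
\[
\Ex\bigl[\chi_A\,\delta_{c_A|_F}\bigr]\le\varepsilon\gamma_F.
\]
The subtracted terms in \eqref{eq:nu} thus add up to at most $2CJ\varepsilon\gamma_F=\gamma_F$. Altogether, $\nu_F\ge(\gamma_F-\beta_F)+\beta_F-\gamma_F=0$.
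\end{proof}

\begin{example}\label{ex:girth}
Let $X$ be a disjoint union, at infinite mutual distances, of finite connected $3$-regular graphs whose girths tend to infinity. Fix $r$. On a component of girth greater than $3r$, send each vertex to itself and each pair to the geodesic joining it, written as a signed sum of edges with fixed orientations. On each of the finitely many other components, send all vertices to a base point and all pairs to zero. This is a simple $1$-compression, so $\wdim\Q_u[X]=1$. However, $X$ does not have property~A \cite{Wil11}. It therefore has signed $1$-families at all scales, while $\fasdim X=\infty$.
\end{example}

\section{Resolutions of inverse semigroups and groups}\label{sec:res}

We now pass between positive families on an inverse semigroup and partitions of its extensions.

\subsection{Resolutions}

Let $\pi\colon T\to S$ be a surjective homomorphism of quasi-countable inverse semigroups that is injective on idempotents. Its \emph{kernel} is the union of the groups $K_e=\pi^{-1}(e)$ over the idempotents $e$ of $S$.

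\begin{definition}
We call $T$, or $\pi$, a \emph{resolution} of $S$ if the kernel has asymptotic dimension $0$ as a subspace of $T$.
\end{definition}

The metric on $K_e$ is proper and right invariant, and its $r$-components are the cosets of the subgroup generated by the $r$-ball about its identity. In a resolution, each $K_e$ is therefore locally finite. If $S$ is a group, then $T$ has a single idempotent and is a group. So the resolutions of a countable group are precisely its countable extensions with locally finite kernel.

\begin{lemma}\label{lem:fibres}
Let $\pi\colon T\to S$ be a resolution.
\begin{enumerate}
\item The preimage of the $\cL$-class of $e$ is an $\cL$-class. The group $K_e$ acts on it isometrically by right multiplication, simply transitively on each fibre.
\item For each $r$, the $r$-components of the fibres of $\pi$ are uniformly bounded.
\item Given a weighted word metric on $T$, there is one on $S$ for which $\pi(B_r(t))=B_r(\pi(t))$ for all $t$ and $r$.
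\end{enumerate}
\end{lemma}
\begin{proof}
As $\pi$ is injective on idempotents, $\pi(t)$ determines $t^*t$ and $tt^*$. This gives the first assertion of (1). If $\pi(t)=\pi(u)$ and $e=\pi(t^*t)$, then $t^*u$ is the unique $k\in K_e$ with $u=tk$. This proves (1). Right multiplication by $t^*$ maps the fibre containing $t$ isometrically onto $K_{\pi(tt^*)}$, which gives (2). For (3), use the images of the weighted generators of $T$, each with the least weight of a generator above it. Paths in $T$ project without getting longer. Paths in $S$ lift, with the same length, from any preimage of their initial point.
\end{proof}

\begin{proposition}\label{prop:descent}
If $S$ has a resolution $T$ with $\asdim T\le n$, then $S$ has a positive $n$-family at every scale.
\end{proposition}
\begin{proof}
Use metrics as in Lemma~\ref{lem:fibres}(3), and fix $r$. Let $R$ bound the diameters of the $3r$-components of the fibres, and let $p\colon T\to T$ send each such component to one of its points. Choose a map $q\colon T\to T$ of finite displacement with at most $n+1$ values on each set of diameter at most $2r+2R$. Put $\ell=\pi\circ q\circ p$.

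Let $F\subset S$ have diameter at most $r$, and let $t\in\pi^{-1}(F)$. For $y\in F$, choose $u\in\pi^{-1}(y)$ with $d(t,u)\le r$, and set $\lambda_t(y)=\ell(u)$. This is independent of $u$, and $\lambda_t$ is an $n$-labelling of $F$ of uniformly bounded displacement. If $t,t'\in\pi^{-1}(F)$ and $d(t,t')\le r$, then $\lambda_t=\lambda_{t'}$, because the corresponding points $u$ are at most $3r$ apart.

Each $K_e$ is locally finite, so we can fix a left invariant mean on it. If $F$ lies in the $\cL$-class of $e$, let $\nu_F(\lambda)$ be the mean of the set $\{k\in K_e:\lambda_{tk}=\lambda\}$. Only finitely many labellings occur, so $\nu_F$ is a probability measure. By invariance, it does not change when $t$ moves within a fibre. As $K_e$ acts isometrically, it does not change when $t$ moves by at most $r$ within $\pi^{-1}(F)$. Hence it is independent of $t$. For $F'\subset F$ we may compute both measures from a point above $F'$, which proves consistency.
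\end{proof}

\subsection{Realizing a positive family}\label{subsec:realize}

Let $\nu$ be a simple positive $n$-family at scale $r$ on a space $X$, and let $N$ be a common denominator of its masses. For each nonempty $F$ of diameter at most $r$, choose a list
\[
\lambda_{F,1},\dots,\lambda_{F,N}
\]
in which every labelling $\lambda$ occurs $N\nu_F(\lambda)$ times. For $F=\emptyset$, take $N$ copies of the empty map. By consistency, for $F'\subsetneq F$ the set
\[
\cB_{F,F'}=\{\beta\in\Sym(N):\lambda_{F',\beta(i)}=\lambda_{F,i}|_{F'}\text{ for all }i\}
\]
is nonempty.

One could glue the lists together by choosing an element of each $\cB_{F,F'}$. But then the monodromy of a short loop could be a permutation whose order grows with $N$, and hence with the scale. To avoid this, we permute the set of all choices,
\[
\cB=\prod_{F'\subsetneq F}\cB_{F,F'},
\]
where $F'=\emptyset$ is allowed. An element $b\in\cB$ selects on each nonempty $F$ the labelling
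\[
\lambda_F^b=\lambda_{F,i},\qquad\text{where }i=b_{F,\emptyset}^{-1}(1).
\]
For $\emptyset\ne F'\subsetneq F$, define the \emph{exchange} $\tau_{F,F'}\colon\cB\to\cB$, $b\mapsto b'$, by
\begin{equation}\label{eq:exchange}
b'_{F',Y}=b_{F,Y}\,b_{F,F'}^{-1},\qquad b'_{F,Y}=b_{F',Y}\,b_{F,F'}\qquad\text{for all }Y\subsetneq F',
\end{equation}
leaving all other coordinates unchanged. The new coordinates lie in $\cB_{F',Y}$ and $\cB_{F,Y}$, as required. Since $b_{F,F'}$ is unchanged, $\tau_{F,F'}$ is an involution. Taking $Y=\emptyset$ gives
\begin{equation}\label{eq:restrict}
\lambda_{F'}^{b'}=\lambda_F^b|_{F'}.
\end{equation}

\begin{lemma}\label{lem:chain}
Let $\emptyset\ne F_1\subsetneq\dots\subsetneq F_k$ have diameter at most $r$. The exchanges $\tau_{F_j,F_i}$ with $i<j$ generate a group of order at most $1!\,2!\cdots k!$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Put $Z=\prod_{Y\subsetneq F_1}\cB_{F_1,Y}$. With the convention $b_{F_1,F_1}=1$, let
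\[
z_j=\bigl(b_{F_j,Y}\,b_{F_j,F_1}^{-1}\bigr)_{Y\subsetneq F_1}\in Z\qquad(1\le j\le k).
\]
Replacing the coordinates $b_{F_j,Y}$ with $Y\subsetneq F_1$ by $z_1,\dots,z_k$ identifies $\cB$ with $Z^k\times\cB'$. Here $\cB'$ is the product of the remaining factors, which include the $\cB_{F_j,F_1}$.

By \eqref{eq:exchange}, $\tau_{F_j,F_1}$ interchanges $z_1$ and $z_j$ and does nothing else. These exchanges generate the group $\Sym(k)$ that permutes the factors of $Z^k$.

Now let $1<i<j$. The exchange $\tau_{F_j,F_i}$ applies \eqref{eq:exchange} both to the sets $Y\subsetneq F_1$ and to $Y=F_1$. The factors $b_{F_j,F_i}^{\pm1}$ therefore cancel in the formulas for $z_i$ and $z_j$, and these two coordinates are interchanged. The effect on $\cB'$ depends only on coordinates in $\cB'$. So $\tau_{F_j,F_i}$ is the product of a transposition of factors of $Z^k$ and a permutation of $\cB'$, and it normalizes $\Sym(k)$. The order of the whole group is thus at most $k!$ times the order of the group for $F_2\subsetneq\dots\subsetneq F_k$.
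\end{proof}

The bound in Lemma~\ref{lem:chain} depends only on the length of the chain. To exploit it, we assign nested sets to nearby points.

\begin{proposition}\label{prop:realize}
Suppose that $\fasdim X\le n$. For every $\rho\in\N$ there are a nonempty set $\cB_\rho$, permutations $g_\rho(x,y)$ of $\cB_\rho$ for $x,y\in X$, and $n$-labellings $\lambda_x^b$ of $B_\rho(x)$ for $x\in X$ and $b\in\cB_\rho$, such that:
\begin{enumerate}
\item $g_\rho(x,x)=1$ and $g_\rho(x,y)=g_\rho(y,x)^{-1}$;
\item for fixed $\rho$, the labellings $\lambda_x^b$ have uniformly bounded displacement;
\item if $d(x,y)\le\rho$ and $b'=g_\rho(y,x)b$, then $\lambda_x^b$ and $\lambda_y^{b'}$ agree on their common domain;
\item for each $m$ there is a constant $c_m$, independent of $\rho$ and $x$, that bounds the order of the group generated by $\{g_\rho(y,z):y,z\in B_m(x)\}$.
\end{enumerate}
\end{proposition}
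\begin{proof}
Choose a colouring $\kappa\colon X\to\{1,\dots,q\}$ that is injective on sets of diameter at most $\rho$, and put $F_x=B_{\rho\kappa(x)}(x)$. If $d(x,y)\le\rho$ and $\kappa(x)<\kappa(y)$, then $F_x\subset F_y$. Thus, as $x$ runs over a set of diameter at most $\rho$, the sets $F_x$ form a chain.

Apply the construction above to a simple positive $n$-family at scale $2\rho q$, and let $\cB_\rho=\cB$. Let $\lambda^b_x$ be the restriction of $\lambda^b_{F_x}$ to $B_\rho(x)$. If $d(x,y)\le\rho$ and $F_x\subsetneq F_y$, put $g_\rho(x,y)=g_\rho(y,x)=\tau_{F_y,F_x}$. On all other pairs let $g_\rho$ be the identity. Then (1) and (2) are clear, and (3) follows from \eqref{eq:restrict}.

Fix $m$. If $\rho\ge2m$, the sets $F_y$ with $y\in B_m(x)$ form a chain of length at most $\sup_z|B_m(z)|$. Lemma~\ref{lem:chain} then bounds the order of the group in (4), independently of $\rho$ and $x$. Only finitely many $\rho$ remain. For each of them, the exchanges in question read and alter only coordinates $b_{F_y,Y}$ with $y\in B_m(x)$. The number of these coordinates is bounded independently of $x$, and each takes at most $N!$ values. This proves (4).
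\end{proof}

\subsection{Existence of resolutions}

\begin{proposition}\label{prop:existence}
Let $S$ be a quasi-countable inverse semigroup with $\fasdim S\le n$. Then $S$ has a resolution $T$ with $\asdim T\le n$. If $S$ is finitely generated, $T$ can be chosen finitely generated.
\end{proposition}
\begin{proof}
Give $S$ the weighted word metric of a set $A$ with weight $w$, and apply Proposition~\ref{prop:realize} to $X=S$. For $a\in A\cup E$, define a partial bijection of $S\times\bigsqcup_\rho\cB_\rho$ by
\[
\tilde a(x,b)=\bigl(ax,\,g_\rho(ax,x)b\bigr)\qquad(x\in a^*S,\ b\in\cB_\rho).
\]
Its inverse is $\widetilde{a^*}$, and $\tilde e$ is a partial identity for $e\in E$. Let $T$ be the inverse semigroup generated by these maps.

Each $t\in T$ covers the Wagner--Preston action of a unique $\pi(t)\in S$, and its domain is the full preimage of the domain of $\pi(t)$. So $\pi\colon T\to S$ is a surjective homomorphism that is injective on idempotents. The semigroup $T$ is quasi-countable. If $A$ generates $S$, then the elements $\tilde a$ with $a\in A$ generate every $\tilde e$, and hence $T$. Give $\tilde a$ the weight $w(a)$. Paths then project and lift with the same length.

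\emph{The kernel has asymptotic dimension $0$.} Fix $m$ and $e\in E$, and let $\Gamma\le K_e$ be generated by the elements within distance $m$ of $\tilde e$. Each such element has the form $\tilde a_j\cdots\tilde a_1\tilde e$ with $\sum_iw(a_i)\le m$. So their number is at most a constant $p_m$ that does not depend on $e$.

The group $\Gamma$ acts faithfully on the union of the sets $\{x\}\times\cB_\rho$, where $x\in eS$ and $\rho\in\N$, and it preserves each of them. On $\{x\}\times\cB_\rho$, a generator acts as a product of permutations $g_\rho(y,z)$ along a loop in $B_m(x)$. By Proposition~\ref{prop:realize}(4), $\Gamma$ acts there through a group of order at most $c_m$. Hence homomorphisms $\Gamma\to\Sym(c_m)$ separate the points of $\Gamma$. There are at most $(c_m!)^{p_m}$ such homomorphisms, so $|\Gamma|$ is bounded in terms of $m$ alone. The $m$-components of the kernel are cosets of these groups $\Gamma$, because different $K_e$ are at infinite distance. Thus $T$ is a resolution.

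\emph{The asymptotic dimension of $T$ is at most $n$.} Fix $\rho\in\N$ and $b_0\in\cB_\rho$. For $t\in T$, define $b_t\in\cB_\rho$ by
\[
t\bigl(\pi(t^*t),b_0\bigr)=\bigl(\pi(t),b_t\bigr).
\]
Put $\lambda_t=\lambda_{\pi(t)}^{b_t}$ and $\ell(t)=\lambda_t(\pi(t))\in S$.

Suppose that $d(t,u)\le\rho$. Take an edge path $t=t_0,\dots,t_k=u$ of length at most $\rho$, and let $x_i=\pi(t_i)$. All the $t_i$ lie in one $\cL$-class, so $b_{t_{i+1}}=g_\rho(x_{i+1},x_i)b_{t_i}$. The point $\pi(u)$ belongs to every $B_\rho(x_i)$. Applying Proposition~\ref{prop:realize}(3) along the path gives
\[
\ell(u)=\lambda_u(\pi(u))=\lambda_t(\pi(u)).
\]
As $\lambda_t$ is an $n$-labelling, $\ell$ takes at most $n+1$ values on $B_\rho(t)$.

Partition $T$ into the $2\rho$-components of the level sets of $\ell$. Each ball of radius $\rho$ meets at most $n+1$ parts. By Proposition~\ref{prop:realize}(2), there is $R$ such that the image under $\pi$ of every part has diameter at most $R$. Lifting paths, we can move all points of a given part into a single fibre, each by a distance of at most $R$. The resulting subset of that fibre is $(2\rho+2R)$-connected. By Lemma~\ref{lem:fibres}(2) such sets are uniformly bounded, and so the parts are too.
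\end{proof}

\begin{theorem}\label{thm:main}
Let $S$ be a quasi-countable inverse semigroup with $\wdim\Q_u[S]=n<\infty$. The following are equivalent:
\begin{enumerate}
\item $C_u^*(S)$ is nuclear.
\item $\fasdim S=n$.
\item $S$ has a resolution of asymptotic dimension $n$.
\item $S$ has a resolution of finite asymptotic dimension.
\end{enumerate}
Every resolution of $S$ has asymptotic dimension at least $n$.
\end{theorem}
\begin{proof}
Let $T$ be a resolution with $\asdim T=k<\infty$. By Proposition~\ref{prop:descent} and Lemma~\ref{lem:necessary}, $S$ has property~A and is $k$-compressible. Proposition~\ref{prop:wdim}(2) gives $n\le k$. This proves the last assertion and (4)$\Rightarrow$(1). Theorem~\ref{thm:fractional} gives (1)$\Rightarrow$(2). Proposition~\ref{prop:existence} and the lower bound give (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is trivial.
\end{proof}

\subsection{Groups}

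\begin{theorem}\label{thm:groups}
Let $G$ be a countable group that is amenable or has finite rational homological dimension. As $H$ ranges over the countable extensions of $G$ with locally finite kernel,
\[
\min_H\asdim H=\begin{cases}\hd_\Q G&\text{if $G$ is exact,}\\ \infty&\text{otherwise.}\end{cases}
\]
If $G$ is finitely generated, the minimum is attained by a finitely generated group.
\end{theorem}
\begin{proof}
If $\hd_\Q G<\infty$, combine Theorem~\ref{thm:main} with Propositions~\ref{prop:hd}(1) and~\ref{prop:existence}. If $G$ is amenable and some $H$ has finite asymptotic dimension $k$, then $G$ is $k$-compressible by Proposition~\ref{prop:descent} and Lemma~\ref{lem:necessary}. So $\hd_\Q G\le k$ by Proposition~\ref{prop:hd}(2). In the remaining case both sides are infinite, and we may take $H=G$.
\end{proof}

\begin{example}
For $m\ge2$, the group $\operatorname{Out}(F_m)$ is exact \cite{BGH22}. It has virtual cohomological dimension $2m-3$ and contains $\Z^{2m-3}$ \cite{CV86}. It is therefore the quotient of a finitely generated group of asymptotic dimension exactly $2m-3$ by a locally finite normal subgroup. Countable linear groups are exact as well \cite{GHW05}, so the theorem applies to all those of finite rational homological dimension.
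\end{example}

\begin{corollary}\label{cor:raising}
For every $k\ge1$ there are a finitely generated group $H$ and a locally finite normal subgroup $K$ such that
\[
\asdim H=2k\qquad\text{and}\qquad\asdim H/K\ge3k.
\]
The quotient can be taken to be a right-angled Coxeter group.
\end{corollary}
\begin{proof}
Let $W$ be the right-angled Coxeter group whose nerve is a flag triangulation of the real projective plane. A torsion-free subgroup $W_0$ of finite index has a finite classifying space, and satisfies $\cd_\Q W_0=2$ and $\cd_{\mathbb F_2}W_0=3$; see \cite{BM91} and \cite[Section~8.5]{Dav08}. Over a field, the cohomological dimension of groups with finite classifying spaces equals their homological dimension, and is additive under direct products. So $\hd_\Q W^k=2k$ and $\cd_\Z W_0^k\ge3k$.

For a group with a finite classifying space, $\cd_\Z\le\asdim$ \cite[Proposition~4.10]{Dr09}. Hence $\asdim W^k\ge3k$. The group $W^k$ is linear, and so exact. Now apply Theorem~\ref{thm:groups} to $G=W^k$.
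\end{proof}

\begin{remark}
Two questions are not settled here. First, we do not show that an exact group of finite rational homological dimension has finite asymptotic dimension itself. By Theorem~\ref{thm:groups}, this would follow if finiteness of asymptotic dimension passed to quotients by locally finite normal subgroups. Second, the families produced in Proposition~\ref{prop:descent} need not be simple. For this reason finiteness of $\wdim\Q_u[S]$ is a hypothesis in Theorem~\ref{thm:main}, and we do not know whether it follows from the existence of a resolution of finite asymptotic dimension.
\end{remark}

\end{document}
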